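\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\insep}{\mathrm{insep}}
\newcommand{\Fl}{\bar{\mathbb{F}}_\ell}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\setlist[enumerate]{label=(\alph*),ref=(\alph*),leftmargin=*,itemsep=4pt}

\begin{document}
\title{An elementary bound for fierce ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic $p>0$, with
coefficients in $\Fl$ for a prime $\ell\neq p$. Representations are
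continuous, so their images are finite. Suppose that $C$ is a dense open
subset of a smooth connected projective curve $\bar C$, and that
$x\in\bar C\setminus C$. A representation of $\pi_1(C)$ restricts to the
absolute Galois group of the completion of $k(C)$ at $x$. The image of this
restriction is the \emph{local monodromy group} at $x$, and we write $\Sw_x$
for its Swan conductor.

Now take a normal connected $k$-variety $X$, a divisorial valuation $v$ of
$k(X)$, and a representation $\rho:\pi_1(X)\to\GL_r(\Fl)$. In the terminology
of \cite[Defn.~3.6]{EK12} and \cite{EKS19}, $\rho$ has \emph{ramification
bounded by $N$ along $v$} if one can find a normal compactification $\bar X$
of $X$ and an effective Cartier divisor $\Delta$ supported on
$\bar X\setminus X$ with two properties. First, $v$ is the valuation of a
component $D_0$ of $\bar X\setminus X$ whose multiplicity in $\Delta$ is at
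most $N$. Second, whenever $\varphi:\bar C\to\bar X$ is a morphism from a
smooth connected projective curve whose image meets $X$, one has
\begin{equation}\label{eq:bounded}
 \Sw_x(\varphi^*\rho)\le\ord_x(\varphi^*\Delta)
 \qquad\text{for all }x\in\bar C\setminus\varphi^{-1}(X).
\end{equation}
The pair $(\bar X,\Delta)$ is allowed to vary with $\rho$.

Let $Y\to X$ be the connected Galois cover defined by $\ker\rho$, and let $w$
be an extension of $v$ to $k(Y)$. The \emph{fierce ramification index}
$f^{\insep}$ of $\rho$ along $v$ is the inseparable degree of the residue
extension of $w/v$. It is independent of $w$, as all choices are conjugate.
Deligne asked whether bounds on the rank and on the ramification force a bound
on $f^{\insep}$. Esnault, Kindler and Srinivas showed that they do
\cite[Thm.~1]{EKS19}. We give a short elementary proof of their theorem, with a
constant that depends only on $p$, $r$ and $N$.

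\begin{Theorem}\label{thm:main}
If $\rho:\pi_1(X)\to\GL_r(\Fl)$ has ramification bounded by the natural number
$N$ along $v$, then its fierce ramification index along $v$ is at most
\[ M=(r!)^{2r+1}\,p^{2r^2N}. \]
\end{Theorem}

We keep the plan of \cite{EKS19}: bound wild inertia on a curve, then find a
curve that detects $f^{\insep}$. There, the first part rests on Jordan's
theorem on finite linear groups and on the Hasse--Arf theorem, after a separate
treatment of the $\ell$-part of inertia. The second part rests on Zhang's
Bertini theorem for geometrically unibranch schemes \cite{Zha95}. Both parts
are reused in \cite{ES21}, and we know of no other proof.

None of these three theorems is needed here. In Section~\ref{sec:loc} we reduce
to rank one by taking determinants on the eigenspaces of the $r!$-th powers of
wild inertia, and we settle rank one with the identity
$\sigma^p-1=(\sigma-1)^p$. In Section~\ref{sec:glob} we adjoin $p$-power roots
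of coordinates along $D_0$. A local equation of $D_0$ then becomes, on the
cover, a unit times an $f^{\insep}$-th power, and we restrict this one equation
to a coordinate curve.

The individual devices are not new. The eigenspace argument is Clifford theory.
Conductors of a group and a subgroup are compared term by term in
\cite[Lem.~3.5]{ABCZ94}. The estimate for $\sigma^{p^j}$ is familiar from the
study of wild automorphisms, cf.\ \cite{Sen69}. Passage to a perfect residue
field is studied systematically in \cite{Bor04}, and the invariance of inertia
under purely inseparable base change is recorded in \cite[Lem.~1.1]{Sch18}.

\section{Local arguments}\label{sec:loc}
In this section $F$ is a complete discretely valued field of characteristic $p$
with residue field $k$, and $F'/F$ is a finite Galois extension with group $G$.
Write $\m=(\varpi)$ for the maximal ideal of the valuation ring of $F'$, and
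$G_i=\{\sigma\in G:\sigma\varpi-\varpi\in\m^{i+1}\}$ for the ramification
groups. Then $G_0=G$, the group $G_1$ is the unique $p$-Sylow subgroup of $G$,
and $H_i=H\cap G_i$ for a subgroup $H$ \cite[IV, \S\S1--2]{Ser79}. The Swan
conductor of a representation $V$ of $G$ over $\Fl$ is
\begin{equation}\label{eq:swan}
 \Sw(V)=\sum_{i\ge1}\frac{|G_i|}{|G|}\,\dim\bigl(V/V^{G_i}\bigr).
\end{equation}
It may be computed with any finite Galois extension of $F$ through whose group
the representation factors (\cite[\S19.3]{Ser77}, \cite[IV, \S3]{Ser79}).

\begin{Proposition}\label{prop:local}
If $G$ has a faithful representation $V$ of dimension $r$ with $\Sw(V)\le N$,
then $|G_1|\le M$.
\end{Proposition}

\begin{proof}
Put $P=G_1$.
\begin{enumerate}
\item A representation of a finite $p$-group over an algebraically closed field
of characteristic $\neq p$ is a direct sum of representations induced from
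one-dimensional ones \cite[\S8.5, Thm.~16, and \S15.5]{Ser77}. So $V$ is the
direct sum of $r$ lines permuted by $P$. The kernel $T\subseteq P$ of this
permutation action consists of diagonal matrices, and $|P/T|$ divides $r!$.
Hence the group
\[ A=\langle\, g^{r!} : g\in P\,\rangle \]
is contained in $T$. It is normal in $G$, because $P$ is. Thus $V$ is the
direct sum of at most $r$ nonzero simultaneous eigenspaces of $A$, and $G$
permutes them.

\item Let $W$ be one of these eigenspaces and $H\subseteq G$ its stabilizer, so
that $[G:H]\le r$. Write the character $\det W$ of $H=\Gal(F'/F'^H)$ as the
product of a character $\delta$ of $p$-power order and a character of order
prime to $p$. Since $H_i\subseteq G_i$, and since $V^{G_i}\neq V$ whenever
$G_i\neq1$, formula \eqref{eq:swan} gives
\[
 \Sw(\delta)\le\sum_{i\ge1,\ G_i\neq1}\frac{|G_i|}{|H|}
 \le[G:H]\,\Sw(V)\le rN .
\]
By Lemma~\ref{lem:rankone} below, applied over $F'^H$, the order of $\delta$
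divides $p^{2rN}$.

\item An element $h\in A$ acts on $W$ by a scalar $\lambda$, and
$\lambda^{\dim W}=\delta(h)$ because $h$ has $p$-power order. As $\dim W$
divides $r!$, we get $\lambda^{r!\,p^{2rN}}=1$. This holds for every $W$, so
$A$ is killed by $r!\,p^{2rN}$, and $P$ is killed by $b=(r!)^2p^{2rN}$. The
diagonal entries of the elements of $T$ are therefore $b$-th roots of unity,
and $|P|\le r!\,|T|\le r!\,b^r=M$.\qedhere
\end{enumerate}
\end{proof}

\begin{Lemma}\label{lem:rankone}
If a character $\delta:G\to\Fl^\times$ has order $p^a$, then
$a\le2\Sw(\delta)$.
\end{Lemma}

\begin{proof}
We may take $F'$ to be the field cut out by $\delta$. Then
$G=G_1=\langle\sigma\rangle$ is cyclic of order $p^a$, and
$\Sw(\delta)=\sum_{i\ge1,\,G_i\ne1}[G:G_i]^{-1}$. As $\sigma$ acts trivially on
the residue field and on $\m/\m^2$, the additive operator $\sigma-1$ maps
$\m^i$ into $\m^{i+1}$ for all $i\ge1$. In characteristic $p$ we have
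$\sigma^{p^j}-1=(\sigma-1)^{p^j}$, so $\sigma^{p^j}\in G_{p^j}$.

Let $0\le j<a$. There are at least $p^j/2$ integers $i$ with
$p^{j-1}<i\le p^j$. For each of them $G_i$ contains $\sigma^{p^j}$, so it is
nontrivial and of index at most $p^j$. Each of the $a$ values of $j$ thus
contributes at least $1/2$ to $\Sw(\delta)$.
\end{proof}

\section{Global arguments}\label{sec:glob}
We return to $\rho$, $\bar X$, $\Delta$, $D_0$, $Y$ and $w$ as in the
introduction, and fix the following notation.
\begin{itemize}[leftmargin=*,itemsep=4pt]
\item Put $K=k(X)$ and $L=k(Y)$. The inertia group of $w$ is
\[
 I=\{\sigma\in\Gal(L/K): w(\sigma c-c)>0
 \text{ for all $c\in L$ with }w(c)\ge0\}.
\]
If $e$ denotes the ramification index of $w/v$, then
\begin{equation}\label{eq:inertia}
 |I|=e f^{\insep}.
\end{equation}
This formula holds for every finite Galois extension of a discretely valued
field \cite[I, \S7, Prop.~21]{Ser79}.

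\item Put $d=\dim X$. Since $\bar X$ is normal, both $\bar X$ and $D_0$ are
smooth at a general closed point of $D_0$. Local parameters at such a point
give an affine open $U\subseteq\bar X$ meeting $D_0$ and an \'etale map
\[
 (s,t)=(s_1,\dots,s_{d-1},t):U\to\A^{d-1}\times\A^1
\]
such that $U\setminus X=U\cap D_0=\{t=0\}$.

\item For a closed point $x\in U\cap D_0$, let $C_x$ be the connected component
of the fibre $s^{-1}(s(x))$ that contains $x$. It is a smooth curve, and $t$ is
a local parameter on it at $x$.
\end{itemize}

\begin{Proposition}\label{prop:curve}
There is a closed point $x\in U\cap D_0$ such that $|I|$ divides the order of
the local monodromy group of $\rho|_{C_x\cap X}$ at $x$.
\end{Proposition}

\begin{proof}
For a power $q$ of $p$, set
\[
 U_q=\Spec\mathcal O(U)[z_1,\dots,z_{d-1}]/(z_1^q-s_1,\dots,z_{d-1}^q-s_{d-1}).
\]
The map $(z,t):U_q\to\A^d$ is \'etale by base change. The projection $U_q\to U$
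is a homeomorphism, and it maps each closed fibre of $z$ isomorphically onto a
fibre of $s$. So $U_q$ is a smooth variety with function field
$K_q=K(s_1^{1/q},\dots,s_{d-1}^{1/q})$, and we may regard the $C_x$ as curves
in $U_q$.
\begin{enumerate}
\item The valuation $v$ extends uniquely to the purely inseparable extension
$K_\infty=\bigcup_qK_q$. As $(z,t)$ is \'etale, $t$ is a uniformizer in every
$K_q$, so this extension of $v$ is discrete with uniformizer $t$. Its residue
field is perfect, being algebraic over the perfect field
$\bigcup_qk(s_1^{1/q},\dots,s_{d-1}^{1/q})$.

\item For $q\le\infty$, the field $L_q=L\otimes_KK_q$ is Galois over $K_q$ with
group $\Gal(L/K)$, and $w$ extends uniquely to it. The inertia group of
$L_\infty/K_\infty$ is still $I$: every $c\in L_\infty$ has some power
$c^{p^j}$ in $L$, and the inequalities defining $I$ are unchanged when $c$ is
replaced by $c^{p^j}$. By (a) and \eqref{eq:inertia}, the ramification index of
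$L_\infty/K_\infty$ is $|I|$. Therefore
\begin{equation}\label{eq:power}
 t=u\,\pi^{|I|}
\end{equation}
with a unit $u$ and a uniformizer $\pi$ of $L_\infty$. Fix a finite $q$ with
$u,\pi\in L_q$.

\item Let $Z$ be the normalization of $U_q$ in $L_q$. Over $\{t\neq0\}$ it is
the pullback of $Y\to X$, since that pullback is finite \'etale with generic
fibre $\Spec L_q$. The functions $u$, $u^{-1}$, $\pi$ are regular at the
generic point of the divisor of $Z$ defined by $w$, hence at some closed point
$y$ of this divisor. Let $x\in U\cap D_0$ be the image of $y$.

As $U_q$ is normal, the going-down theorem provides an integral curve
$\Gamma\subseteq Z$ through $y$ which maps onto $C_x$. Then
$\Gamma\setminus\{t=0\}$ is a connected component of the \'etale cover
$Y\times_X(C_x\cap X)$, so $k(\Gamma)$ is the Galois extension of $k(C_x)$ cut
out by $\rho|_{C_x\cap X}$. Choose a point $\tilde y$ above $y$ on the
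normalization of $\Gamma$. The order of the local monodromy group at $x$ is the
ramification index at $\tilde y$, which by \eqref{eq:power} equals
\[ \ord_{\tilde y}(t)=|I|\cdot\ord_{\tilde y}(\pi).\qedhere \]
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $x$ as in Proposition~\ref{prop:curve}, and let $G$ be the local
monodromy group of $\rho|_{C_x\cap X}$ at $x$. As $\bar X$ is proper, the
inclusion of $C_x$ extends to a morphism $\varphi:\bar C\to\bar X$ from its
smooth projective model. On $U$, the divisor $\Delta$ has equation $t^m$ with
$m\le N$, so \eqref{eq:bounded} gives $\Sw_x(\varphi^*\rho)\le N$. By
Proposition~\ref{prop:local}, the $p$-Sylow subgroup of $G$ has order at most
$M$. On the other hand $f^{\insep}$ is a power of $p$ which divides $|I|$,
hence $|G|$. Thus $f^{\insep}\le M$.
\end{proof}

\section{Some comments}
The proof bounds the whole $p$-part of $|I|$, that is, the order of the wild
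inertia group at $v$. It applies without change to representations with finite
image over any algebraically closed field of characteristic $\neq p$.

One more classical fact makes the bound polynomial in $N$. By
Artin--Schreier--Witt theory, the upper jumps $u_1<\dots<u_a$ of a cyclic
extension of $F$ of degree $p^a>1$ satisfy $u_1\ge1$ and $u_{j+1}\ge pu_j$
\cite{Sch37}. A nontrivial character $\delta$ as in Lemma~\ref{lem:rankone}
therefore has order at most $p\Sw(\delta)$. For $N\ge1$ we may then replace
$p^{2rN}$, in the proof of Proposition~\ref{prop:local}, by the largest power of
$p$ not exceeding $prN$. This gives
\[ f^{\insep}\le(r!)^{2r+1}(prN)^r . \]

Finally, the role of the determinant in Proposition~\ref{prop:local} is to
extend a power of a character of $A$ to a subgroup of index at most $r$ in $G$,
however large the tame quotient $G/P$ may be. Some such use of the whole group
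is unavoidable: characters of the absolute wild inertia group alone can have
bounded break and unbounded order, see \cite[Rem.~2.3.3]{Bel26}.

\end{document}
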